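\documentclass[preprint,aps,pre,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Equilibria and Motion of an Interface\\
in a Temperature Gradient of Any Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonconserved $\phi^4$ order parameter is studied in a finite sample with
nonuniform temperature. For every monotone temperature profile and every
sample length, natural boundary conditions make all equilibria that contain
interfaces unstable. The one-interface equilibrium, when it exists, is unique
up to sign and is a nondegenerate saddle of index one. This proves and extends
a conjecture of Boyanovsky, Jasnow, Llamb\'{\i}as and Takakura. With opposite
phases imposed at the walls there is exactly one equilibrium, and it attracts
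all initial states. If the local correlation length is a convex function of
position, we classify the equilibria with any number of interfaces. For the
profile used by those authors we also derive a uniform law for the interface
position and show that the drift velocity has no corrections in powers of the
gradient.
\end{abstract}
\maketitle

\section{Introduction}

Surface tension depends on temperature, so a temperature gradient exerts a
force on the boundary between two phases. Boyanovsky, Jasnow, Llamb\'{\i}as
and Takakura (BJLT)~\cite{BJLT} examined this thermocapillary force in the
simplest coarse-grained model, for one particular profile with a weak
gradient. They showed that linear response fails in a large sample, and they
continued with numerical solutions and trial functions. For natural boundary
conditions they found a stationary kink near the cold wall and conjectured
that it is a saddle, leaving its fluctuation spectrum open. With opposite
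phases fixed at the walls they found a kink near the hot wall, which they
expected to be the absolute minimum. They also obtained the drift velocity to
first order in the gradient.

Much has since been proved about inhomogeneous bistable equations with a small
parameter. For sufficiently thin interfaces, Nakashima~\cite{Nak} and
Nakashima and Tanaka~\cite{NT} analyzed layered states, including clusters at
a wall. Malchiodi, Ni and Wei~\cite{MNW} constructed radial clusters at a
logarithmic distance from a wall and computed their index. Reduced equations
of motion are available for slowly varying media~\cite{EM} and, in the work of
Bastiaansen, Doelman and Kaper~\cite{BDK}, for weak inhomogeneities.

Without a small parameter, the isothermal problem was solved by Chafee and
Infante~\cite{CI}, and uniqueness of the nodeless state is
classical~\cite{BO}. Yanagida~\cite{Yan} gave a convexity-type condition on a
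variable diffusivity that excludes stable patterns. S.~Tanaka~\cite{Tan}
studied uniqueness and nonuniqueness of nodal solutions for sublinear terms
$K(x)f(u)$ with $uf(u)>0$. Neither of these last two settings includes a
temperature gradient, which shifts the minima of the potential.

Here we remove both the small parameter and the special profile. The main
results are Theorems~\ref{th:mono}--\ref{th:fixed}. The first and third settle
the one-interface problem, for both boundary conditions, whenever the
temperature is monotone. The second gives every equilibrium and its index when
the correlation length is convex. An example shows that monotonicity alone is
not enough for this.

Section~\ref{sec:statics} treats the equilibria, and
Section~\ref{sec:dynamics} treats relaxational dynamics. Concluding remarks
are in Section~\ref{sec:concl}, and three longer arguments are placed in
appendices.

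\section{Statics}
\label{sec:statics}

After scaling out the quartic coupling, the free energy per unit area is
\begin{equation}
F=\int_0^L\left[\tfrac12\phi'^2-\tfrac12\rho(x)\phi^2+\tfrac14\phi^4\right]dx .
\end{equation}
The function $\rho\in C^2[0,L]$ measures how far the local temperature lies
below the critical one. It is called $r^2$ in Ref.~\cite{BJLT}, but here it may
change sign. Equilibria obey
\begin{equation}
\phi''+\rho\phi-\phi^3=0 \label{ode}
\end{equation}
with one of the boundary conditions
\begin{align}
\text{Type I:}&\quad \phi'(0)=\phi'(L)=0,\\
\text{Type II:}&\quad \phi(0)=-\sqrt{\rho(0)},\qquad \phi(L)=\sqrt{\rho(L)} .
\end{align}
For Type II we assume $\rho>0$. In either case, inspection of the maximum of
$|\phi|$ shows that a nonzero equilibrium satisfies $\phi^2\le\max\rho$. Its
zeros are simple and interior, and we call them nodes.

We use two hypotheses on the profile.
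\begin{itemize}
\item[(M)] The temperature is monotone, with the hot wall at $x=0$:
$\rho'\ge0$.
\item[(C)] The set where $\rho>0$ is an interval, and the local correlation
length $\xi=\rho^{-1/2}$ is convex on it.
\end{itemize}
Both hold for the BJLT profile $\rho=(1+hx)^2$ with any $h>0$. Both also hold
for a strictly linear temperature, even one that crosses the critical point.
Condition (C) holds for all concave and all log-concave $\rho$, monotone or
not.

Stability is governed by the second variation
\begin{equation}
Q(v)=\int_0^L\left[v'^2+(3\phi^2-\rho)v^2\right]dx .
\end{equation}
Let $\mu_0<\mu_1<\cdots$ be its eigenvalues, with Neumann conditions for
Type~I and Dirichlet conditions for Type~II. The index is the number of
negative $\mu_k$. An equilibrium is unstable if $\mu_0<0$, and nondegenerate
if no $\mu_k$ vanishes. We write $Q_{[a,b]}$ for the integral restricted to
$[a,b]$.

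Our main tool is the pair
\begin{equation}
\Lambda=\rho-\phi^2-\sqrt2\,\phi',\qquad
\omega(x)=\exp\Big(-\sqrt2\int_0^x\phi\Big).
\end{equation}
The isothermal kink satisfies the familiar first-order equation
$\Lambda=0$~\cite{Bog}. In a gradient, Eq.~(\ref{ode}) gives
$\Lambda'=\rho'+\sqrt2\,\phi\Lambda$, that is,
\begin{equation}
(\omega\Lambda)'=\omega\rho' . \label{monot}
\end{equation}
Under (M), therefore, $\omega\Lambda$ is nondecreasing along every solution.
The same $\Lambda$ appears when we complete the square in $Q$:
\begin{equation}
Q_{[a,b]}(v)=\int_a^b\left[(v'+\sqrt2\,\phi v)^2-\Lambda v^2\right]dx
-\sqrt2\,\big[\phi v^2\big]_a^b . \label{square}
\end{equation}

We also use the translation mode as a trial function, as in the classical
instability theorems for uniform media~\cite{CH,Mat79}. Differentiating
Eq.~(\ref{ode}) gives $\phi'''=(3\phi^2-\rho)\phi'-\rho'\phi$. Hence, for any
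$C^1$ function $g$,
\begin{equation}
Q_{[a,b]}(g\phi')=\int_a^b\left[g'^2\phi'^2+g^2\rho'\phi\phi'\right]dx
+\big[g^2\phi'\phi''\big]_a^b . \label{trans}
\end{equation}

\subsection{Boundary conditions of Type I}

Let $\lambda_0<\lambda_1<\cdots$ be the Neumann eigenvalues of
$-d^2/dx^2-\rho$. A standard shooting argument, given in
Appendix~\ref{app:count}, reduces uniqueness to a bound on the index.

\begin{lemma}\label{lem:count}
A nonzero Type I equilibrium with exactly $n$ nodes exists if and only if
$\lambda_n<0$, and every such equilibrium has $\mu_n>0$. It is unique up to
sign if $n=0$, or if every such equilibrium has $\mu_{n-1}<0$.
\end{lemma}

When $\lambda_0<0$ we denote the nodeless states by $\pm\Phi$, with $\Phi>0$.

Each node lies in a maximal open interval $(a,b)$ on which $\phi'\ne0$, which
we call its lap. Different nodes have disjoint laps, and $\phi'(a)=\phi'(b)=0$.
At either end of a lap $\phi\phi''\le0$, so Eq.~(\ref{ode}) gives
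\begin{equation}
\rho(a)\ge\phi(a)^2>0,\qquad \rho(b)\ge\phi(b)^2>0 . \label{ends}
\end{equation}

\subsubsection{Monotone profiles}

\begin{theorem}\label{th:mono}
Assume (M). Every nonzero Type I equilibrium with at least one node is
unstable. If $\lambda_1<0$ there is exactly one pair $\pm\phi_1$ of one-node
equilibria, and it has $\mu_0<0<\mu_1$. If $\lambda_1\ge0$ there is none.
\end{theorem}

\begin{proof}
Let $x_0$ be the node closest to the cold wall, and let $a$ be the left end of
its lap. Choose the sign of $\phi$ so that $\phi>0$ on $(x_0,L]$. By
Eq.~(\ref{ends}), $\Lambda(a)\ge0$, and Eq.~(\ref{monot}) then gives
$\Lambda\ge0$ on $[a,L]$. Take the continuous trial function
\begin{equation}
v=\begin{cases}
0,&0\le x\le a,\\
\phi'(x),&a\le x\le x_0,\\
\phi'(x_0)\,\omega(x)/\omega(x_0),&x_0\le x\le L .
\end{cases}
\end{equation}
On $[a,x_0]$ apply Eq.~(\ref{trans}) with $g=1$. The boundary terms vanish
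because $\phi'(a)=\phi''(x_0)=0$. On $[x_0,L]$ apply Eq.~(\ref{square}), in
which the square is zero. The sum is
\begin{equation}
Q(v)=\int_a^{x_0}\rho'\phi\phi'\,dx-\int_{x_0}^L\Lambda v^2\,dx
-\sqrt2\,\phi(L)\,v(L)^2 .
\end{equation}
The first term is nonpositive, since $\phi\le0\le\phi'$ on $[a,x_0]$. The
second is nonpositive and the third is negative. Thus $\mu_0<0$, and
Lemma~\ref{lem:count} with $n=1$ gives the rest.
\end{proof}

For the BJLT profile $\lambda_1<\pi^2/L^2-1$. Their saddle therefore exists,
is unique up to sign, and has exactly one unstable direction among planar
perturbations, for all $h>0$ and $L\ge\pi$.

Instability extends to samples of any dimension that are periodic in the
transverse directions. A nonplanar equilibrium has a nonzero transverse
derivative. This is a zero mode that changes sign, so it cannot be the lowest
mode. Hence, when $\lambda_0<0$, all equilibria other than $\pm\Phi$ are
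unstable.

\subsubsection{Convex correlation length}

\begin{theorem}\label{th:convex}
Assume (C). The Type I equilibria are $\phi=0$ and exactly one pair
$\pm\phi_n$ with $n$ nodes for each $n\ge0$ such that $\lambda_n<0$. Each
$\phi_n$ is nondegenerate and has index $n$.
\end{theorem}

\begin{proof}
Consider an equilibrium with $n\ge1$ nodes, and one of its laps $(a,b)$, with
node $x_0$. We may take $\phi'>0$ there. By Eq.~(\ref{ends}) and (C), $\rho>0$
on $[a,b]$. Both $\xi$ and $G=\xi^2=1/\rho$ are convex on this interval.

Put $g=\xi$ in Eq.~(\ref{trans}). Equation~(\ref{ode}) gives
$\xi^2\rho'\phi=-G'\rho\phi=G'(\phi''-\phi^3)$. Integrating the term
$G'\phi'\phi''$ by parts, with $G''=2\xi'^2+2\xi\xi''$, we find
\begin{equation}
Q_{[a,b]}(\xi\phi')=-\int_a^b\xi\xi''\phi'^2\,dx-I,\qquad
I=\int_a^bG'\phi^3\phi'\,dx . \label{lapQ}
\end{equation}

We claim that $I\ge0$. Let $M_-=-\phi(a)$ and $M_+=\phi(b)$, and let $x_\pm(u)$
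be the points of the lap where $\phi=\pm u$. Then
\begin{equation}
I=\int_0^{M_+}G'(x_+(u))\,u^3du-\int_0^{M_-}G'(x_-(u))\,u^3du .
\end{equation}
The range $u\le\min(M_+,M_-)$ contributes a nonnegative amount, because $G'$ is
nondecreasing. For the remaining range we integrate Eq.~(\ref{ode}) from the
node:
\begin{equation}
\tfrac12\phi'(x_\pm(u))^2=\tfrac12\phi'(x_0)^2+\tfrac14u^4
-\int_0^u\rho(x_\pm(\sigma))\,\sigma\,d\sigma . \label{levels}
\end{equation}
Suppose $M_+>M_-$. At $u=M_-$ the left side is positive for the upper sign and
zero for the lower sign. Hence $\rho(x_+(\sigma))<\rho(x_-(\sigma))$ for some
$\sigma<M_-$, or equivalently $G(x_+(\sigma))>G(x_-(\sigma))$. By convexity
$G'>0$ to the right of $x_+(\sigma)$, so the range $M_-<u<M_+$ contributes
positively. If $M_->M_+$, the mirror argument gives $G'(x_-(u))<0$ for
$M_+<u<M_-$. This proves the claim.

Extend $\xi\phi'$ by zero outside the lap. The $n$ laps give $n$ functions
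whose supports have disjoint interiors, so $Q\le0$ on their span. Choose
$v\neq0$ in this span orthogonal to the first $n-1$ eigenfunctions. If
$\mu_{n-1}\ge0$, then $Q(v)=0$, and the variational principle makes $v$ a
Neumann eigenfunction. This is impossible, since $v(0)=0$. Thus $\mu_{n-1}<0$,
and Lemma~\ref{lem:count} completes the proof.
\end{proof}

One cannot replace (C) by (M) in this theorem. Appendix~\ref{app:example}
gives a smooth monotone profile with at least two pairs of two-node
equilibria. The uniqueness statement of Theorem~\ref{th:mono} therefore does
not extend to two interfaces.

\subsection{Boundary conditions of Type II}

Here the cold wall fixes the sign of $\Lambda$, and the sign is opposite to
the one found above.

\begin{theorem}\label{th:fixed}
Assume (M) and $\rho>0$. There is exactly one Type II equilibrium. It has one
node, satisfies $\mu_0>0$, and is the absolute minimum of $F$ under these
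boundary conditions.
\end{theorem}

\begin{proof}
A minimizer exists by the direct method, and it is an equilibrium. Now let
$\phi$ be any equilibrium. Since $\phi^2\le\max\rho=\phi(L)^2$, we have
$\phi'(L)\ge0$, and so $\Lambda(L)=-\sqrt2\,\phi'(L)\le0$. By
Eq.~(\ref{monot}), $\Lambda\le0$ throughout the sample.

At a node this means $\sqrt2\,\phi'\ge\rho>0$, so there is only one node. For
$v\ne0$ vanishing at both walls, Eq.~(\ref{square}) gives
\begin{equation}
Q(v)\ge\int_0^L(v'+\sqrt2\,\phi v)^2dx>0 ,
\end{equation}
so $\mu_0>0$.

For uniqueness, truncate the nonlinearity as in Appendix~\ref{app:count} and
shoot from $\phi(0)=-\sqrt{\rho(0)}$ with slope $p\in\mathbb R$. Equilibria are
the roots of the $C^1$ function $\phi(L;p)-\sqrt{\rho(L)}$. At a root,
$\psi=\partial_p\phi$ solves the linearized equation with $\psi(0)=0$ and
$\psi'(0)=1$. Since $\mu_0>0$, Sturm's theorem gives $\psi(L)>0$. A function
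on $\mathbb R$ with positive derivative at every root has at most one root.
\end{proof}

\subsection{Position of the interface}
\label{sec:position}

We now take $\rho=r^2$ with $r=1+hx$, $h>0$, and use the variables of
Ref.~\cite{BJLT},
\begin{equation}
\phi=r\,\eta(z),\qquad z=x+\tfrac12hx^2,\qquad l=z(L),\qquad r^2=1+2hz .
\label{vars}
\end{equation}
With dots denoting $z$ derivatives, Eq.~(\ref{ode}) becomes, without
approximation,
\begin{equation}
\ddot\eta+3\epsilon\dot\eta+\eta-\eta^3=0,\qquad
\epsilon(z)=\frac{h}{1+2hz}. \label{eta}
\end{equation}
Type I conditions read $\dot\eta=-\epsilon\eta$ at both walls. Type II
conditions read $\eta(0)=-1$ and $\eta(l)=1$.

\begin{theorem}\label{th:position}
Let $h\to0$ and $l\to\infty$ in any manner such that $hl$ stays bounded. The
node of the one-interface equilibrium lies at
\begin{align}
\text{Type I:}\quad z_c&=\frac l2+\frac1{2\sqrt2}
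\arsinh\left(\frac{\sqrt2}{16}\,\frac{h\,e^{\sqrt2\,l}}{1+2hl}\right)+o(1),\\
\text{Type II:}\quad z_c&=\frac l2-\frac1{2\sqrt2}
\arsinh\left(\frac{\sqrt2}{16}\,h\,e^{\sqrt2\,l}\right)+o(1).
\end{align}
\end{theorem}

The proof, in Appendix~\ref{app:position}, balances the thermal force against
the exponentially small wall forces known from the isothermal
problem~\cite{CP}.

The explicit terms have slope $\pm e^{\sqrt2\,l}/32$ at $h=0$. The signs and
the exponential growth agree with the linear response of Ref.~\cite{BJLT},
although the prefactors given there are $\sqrt2/64$ and $1/16$. For
$he^{\sqrt2\,l}\gg1$ the shift saturates. The kink then sits at distance
$(2\sqrt2)^{-1}\ln(4\sqrt2/\epsilon)$ from a wall, with $\epsilon$ evaluated at
that wall.

\section{Dynamics}
\label{sec:dynamics}

We consider noiseless relaxational dynamics,
\begin{equation}
\phi_t=\phi_{xx}+\rho\phi-\phi^3 , \label{pde}
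\end{equation}
with continuous initial data. For Type II the data take the prescribed wall
values.

\subsection{Motion of the collective coordinate}

For the BJLT profile, the substitution (\ref{vars}) turns Eq.~(\ref{pde}) into
\begin{equation}
\mathcal N\eta\equiv\eta_t-3h\eta_z-r^2\left(\eta_{zz}+\eta-\eta^3\right)=0 .
\label{etapde}
\end{equation}
With $U(y)=\tanh(y/\sqrt2)$, the function $U(z-z_0+3ht)$ is thus an exact
solution for every $h$. This reduction is not new: it is a special case of the
nonclassical symmetry reductions of Vaneeva, Popovych and
Sophocleous~\cite{VPS}. The solution obeys neither boundary condition, so we
must show that the mismatch does not accumulate while the kink crosses the
sample.

\begin{theorem}\label{th:drift}
For each $K>0$ there are $h_0,\delta_0,C>0$ with the following property. Let
$0<h\le h_0$, $hl\le K$, $0\le\delta\le\delta_0$, $d\ge\ln(1/h)$ and
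$d\le z_0\le l-d$. Let $\eta$ solve Eq.~(\ref{etapde}) with either boundary
condition, and suppose that
\begin{equation}
|\eta(z,0)-U(z-z_0)|\le\delta+3h\left(e^{-z}+e^{z-l}\right).
\end{equation}
Then, as long as $z_0-3ht\ge d$, every zero $z_c$ of $\eta(\cdot,t)$ satisfies
\begin{equation}
|z_c-(z_0-3ht)|\le C\left(\delta+e^{-d}\right). \label{drift}
\end{equation}
\end{theorem}

\begin{proof}
We use barriers of the kind introduced by Fife and McLeod~\cite{FM}. Put
$\zeta=z_0-3ht$, $A=3\sqrt2\,e^4(1+2K)$, and
\begin{gather}
B=3h\left(e^{-z}+e^{z-l}\right)+\delta e^{-t/4},\qquad
s(t)=A\int_0^tB(\zeta(t'),t')\,dt',\\
\eta^\pm=U(z-\zeta\pm s)\pm B .
\end{gather}
During the stated time $s\le A(2e^{-d}+4\delta)$. Choose $h_0$ and $\delta_0$
so small that $s\le1$ and $3h+3B\le\frac14$. We have $B_t\ge-B/4$,
$|B_z|\le B$, $B_{zz}\le B$, $r\ge1$ and $1-U^2=\sqrt2\,U'$. Therefore
\begin{align}
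\pm\mathcal N\eta^\pm
&=s_tU'+B_t-3hB_z-r^2\left[B_{zz}+(1-3U^2)B\mp3UB^2-B^3\right]\nonumber\\
&\ge s_tU'-r^2B\left[3\sqrt2\,U'-\tfrac12\right].
\end{align}
The last bracket is negative unless the argument of $U$ is less than $3$ in
modulus. In that case $|z-\zeta|\le4$, so $B(z,t)\le e^4B(\zeta,t)$, and the
first term dominates by the choice of $A$. Hence $\pm\mathcal N\eta^\pm\ge0$.

At the walls, $U'$ and $1-|U|$ are $O(h^{\sqrt2})$. There $B\ge3h$, the outward
derivative of $B$ is $3h(1-e^{-l})$, and $|\epsilon\eta^\pm|\le2h$. For small
$h_0$ the barriers thus satisfy the boundary inequalities of both types. The
comparison principle gives $\eta^-\le\eta\le\eta^+$.

At a zero of $\eta$ it follows that
$|z_c-\zeta|\le s+\sqrt2\artanh B(z_c,t)\le2$. This in turn gives
$B(z_c,t)\le e^2(6he^{-d}+\delta)$, and substituting back yields
Eq.~(\ref{drift}).
\end{proof}

For $\delta=0$ and $d=(\ln h)^2$, the error in position is smaller than every
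power of $h$ during the whole crossing. In this sense the $O(h^2)$ and higher
terms left undetermined in the velocity law of Ref.~\cite{BJLT} all vanish.

\subsection{Final states}

We return to general profiles. Large constants are supersolutions of
Eq.~(\ref{pde}), so all solutions are bounded. By the theorem of Zelenyak and
Matano~\cite{ZM}, each bounded solution of such a scalar equation on an
interval converges uniformly to one equilibrium.

\begin{theorem}\label{th:final}
Assume (M).
(a) For Type II, every solution converges to the equilibrium of
Theorem~\ref{th:fixed}. This also holds for nonplanar solutions in a sample
with periodic transverse directions.
(b) For Type I with $\lambda_0<0$, of any two distinct solutions with ordered
initial data, at least one converges to $\Phi$ or to $-\Phi$.
\end{theorem}

\begin{proof}
(a) The planar case follows from uniqueness. A nonplanar solution lies between
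the planar solutions that start from the transverse minimum and maximum of its
data.

(b) First, two distinct ordered solutions cannot converge to the same unstable
equilibrium. Indeed, let $D>0$ be their difference and $\chi>0$ the lowest mode
of the limit. Then $\frac{d}{dt}\int D\chi=[-\mu_0+o(1)]\int D\chi$, which
prevents $D\to0$.

Second, every equilibrium satisfies $|\phi|\le\Phi$. This is because the
solution starting from a large constant decreases to a maximal equilibrium,
which is positive and hence equals $\Phi$.

Suppose now that the two limits $\phi_a\le\phi_b$ both differ from $\pm\Phi$.
They are unstable, by Theorem~\ref{th:mono} and $\lambda_0<0$. They are
therefore distinct, and $\phi_a<\phi_b$ by uniqueness for Eq.~(\ref{ode}).
Adding a small positive multiple of its lowest mode to $\phi_a$ gives a strict
subsolution below $\phi_b$. The solution starting there increases to an
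equilibrium $\phi_c$ with $\phi_a<\phi_c\le\phi_b$. By the first observation
$\phi_c$ is not unstable, so $\phi_c=\pm\Phi$. This contradicts
$-\Phi\le\phi_a$ and $\phi_b<\Phi$.
\end{proof}

Part (b) applies to any ordered family of initial kinks, such as
$\Phi(x)U(x-c)$. There is a single threshold $c_*$: the limit is $\Phi$ for
$c<c_*$ and $-\Phi$ for $c>c_*$. The two outcomes seen in the simulations of
Ref.~\cite{BJLT} are thus never separated by an interval of pinned kinks.

Under (C) one can say more, provided no $\lambda_n$ is zero. Fiedler and
Rocha~\cite{FR} proved that a dissipative scalar parabolic Neumann problem with
nondegenerate equilibria has its global attractor determined, up to orbit
equivalence, by the orderings of the equilibria at the two walls.
Appendix~\ref{app:count} shows that $|\phi_n(0)|$ decreases with $n$. By
reflection, so does $|\phi_n(L)|$. These are the isothermal orderings, so the
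attractor is orbit equivalent to the Chafee--Infante attractor with the same
number of equilibria.

\section{Concluding remarks}
\label{sec:concl}

The picture that BJLT obtained numerically for one weak gradient holds for all
monotone temperature profiles. It follows from the monotonicity of
$\omega\Lambda$. Natural boundary conditions force $\Lambda\ge0$ on the cold
side of the last interface, which makes the state unstable. Imposed phases
force $\Lambda\le0$ everywhere, which makes it stable. With several interfaces
the shape of the profile matters, and convexity of the correlation length is
enough to preserve the isothermal classification.

We do not claim that condition (C) is necessary. The quantitative
Theorems~\ref{th:position} and~\ref{th:drift} are limited to the BJLT profile
and small $h$. The identities (\ref{monot}) and (\ref{square}) use the quartic
form of the potential. Other potentials, thermal noise and conserved dynamics
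are not covered.

\appendix

\section{Counting the equilibria}
\label{app:count}

We prove Lemma~\ref{lem:count}. An equilibrium with $n$ nodes is a Neumann
eigenfunction of $-d^2/dx^2-\rho+\phi^2$ with eigenvalue zero. By the
oscillation theorem this is eigenvalue number $n$, counting from zero.
Subtracting $\phi^2$ from the potential gives $\lambda_n<0$, and adding
$2\phi^2$ gives $\mu_n>0$.

To avoid blow-up in shooting, fix $u_0>\max|\rho|$ and replace $\phi^3$ by
$\phi N(\phi^2)$. Here $N$ is smooth, nondecreasing and eventually constant,
with $N(u)=u$ for $u\le u_0$. The bound $\phi^2\le\max\rho$ still holds for
nonzero equilibria of both types, so the equilibria are unchanged.

Start from $\phi(0)=p>0$ and $\phi'(0)=0$. Write
$(\phi,-\phi')=R(\cos\theta,\sin\theta)$ with $R>0$ and $\theta(0)=0$, so that
\begin{equation}
\theta'=\sin^2\theta+\left[\rho-N(\phi^2)\right]\cos^2\theta .
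\end{equation}
Since $\theta'=1$ at nodes, the $n$-node equilibria are the solutions of
$\Theta(p)\equiv\theta(L)=n\pi$. If $\lambda_n<0$, the oscillation theorem
gives $\Theta(0^+)>n\pi$. If $p^2>u_0$, then $\phi$ is convex and increasing,
so $\Theta(p)<0$. This proves existence.

At a root, $\psi=\partial_p\phi$ solves the linearized equation with
$\psi(0)=1$ and $\psi'(0)=0$, and $\Theta'(p)=-\psi'(L)/\phi(L)$. Let
$\vartheta$ be the polar angle of $(\psi,-\psi')$ at $L$. If
$\mu_{n-1}<0<\mu_n$, the oscillation theorem gives $(n-1)\pi<\vartheta<n\pi$.
For $n=0$ it gives $-\pi/2<\vartheta<0$. In both cases $\Theta'(p)$ has the
sign of $(-1)^n\sin\vartheta$, which is negative. The root $p_n$ is therefore
unique.

Under (C) this applies to every $n$ with $\lambda_n<0$. Since
$\Theta(p_n)>(n-1)\pi$ and $\Theta<0$ for large $p$, we also have
$p_{n-1}>p_n$.

\section{Passage times and the interface position}
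\label{app:position}

We prove Theorem~\ref{th:position}. Put
\begin{equation}
w=\dot\eta,\qquad W=\tfrac12(1-\eta^2)^2,\qquad E=\tfrac12(w^2-W).
\end{equation}
Equation~(\ref{eta}) gives $\dot E=-3\epsilon w^2$. Since $hl$ is bounded, $r$
is bounded and $\epsilon$ is comparable to $h$ throughout the sample.

Let $\tau(E)=\int d\eta\,(W+2E)^{-1/2}$ be the frictionless passage time from
$\eta=0$ to $\eta=1$ if $E>0$, or to the turning point if $-\frac14<E<0$. It is
bounded when $E$ stays away from zero. Splitting the integral near $\eta=1$,
where $W\simeq2(1-\eta)^2$, gives the standard estimate
\begin{equation}
\tau(E)=\frac1{2\sqrt2}\ln\frac{16}{|E|}+o(1),\qquad E\to0 . \label{tau}
\end{equation}

\emph{Effect of friction.} Consider an arc with $w>0$ and $|\eta|<1$ that joins
the node to an end point $\eta_*$ of energy $E_*$. Put $y=|\eta_*|-|\eta|$ and
$w_*=(W+2E_*)^{1/2}$. Then
\begin{equation}
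\frac{dw}{dy}=\frac{W_y}{2w}\pm3\epsilon,\qquad
\frac{dw_*}{dy}=\frac{W_y}{2w_*},\qquad W_y\ge0 .
\end{equation}
Thus $|w-w_*|$ vanishes at $y=0$ and grows at rate at most $3h$. Moreover,
\begin{equation}
w_*^2\ge\tfrac12(\eta_*^2-\eta^2)(2-\eta^2-\eta_*^2)\ge y^2/4 ,
\end{equation}
as one sees by treating $\eta_*^2\le\frac12$ and $\eta_*^2\ge\frac12$
separately. Hence $|w/w_*-1|\le6h$, and the length of the arc in $z$ is
\begin{equation}
[1+O(h)]\int_0^{|\eta_*|}\frac{d\eta}{\sqrt{W+2E_*}} . \label{arc}
\end{equation}

Suppose also that $E\to0$ uniformly on a monotone passage whose ends tend to
$\pm1$. Then $w\to\sqrt W$, and $\epsilon/\epsilon(z_c)\to1$ at each fixed
$\eta$. By dominated convergence the energy lost in the passage is
\begin{equation}
\Delta E=\int3\epsilon w\,d\eta=2\sqrt2\,\epsilon(z_c)\,[1+o(1)] . \label{loss}
\end{equation}

\emph{Type II.} Let $E_0$ and $E_l$ be the energies at the walls. We have
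$E_l=w(l)^2/2>0$, since $\eta\not\equiv1$. Thus $E>0$ and $w>0$ everywhere, and
Eq.~(\ref{arc}) gives
\begin{equation}
z_c=[1+O(h)]\,\tau(E_0),\qquad l-z_c=[1+O(h)]\,\tau(E_l).
\end{equation}
Because $l\to\infty$ and $E_l<E_0$, we have $E_l\to0$. The bound
$E_0-E_l\le6h(\frac12+2E_0)^{1/2}$ then gives $E_0\to0$.

By Eq.~(\ref{loss}), $E_0$ is at least of order $h$. Hence $h\tau(E_0)\to0$,
and $E_0=16e^{-2\sqrt2z_c}[1+o(1)]$. The same reasoning applies to $E_l$ if
$E_l\ge h^{3/2}$. Otherwise $l-z_c\ge\tau(h^{3/2})-o(1)$, and both $E_l$ and
$e^{-2\sqrt2(l-z_c)}$ are $o(h)$. In either case Eq.~(\ref{loss}) becomes
\begin{equation}
16e^{-2\sqrt2\,d}=\left[16e^{-2\sqrt2(l-d)}+2\sqrt2\,\bar\epsilon\,\right][1+o(1)],
\label{balance}
\end{equation}
with $d=z_c$ and $\bar\epsilon=\epsilon(0)$. We have replaced $\epsilon(z_c)$
by $\bar\epsilon$ using $d=O(\ln h^{-1})$.

\emph{Type I.} Take $\eta(0)<0$, so that $w(0)=h|\eta(0)|$ is positive and
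$O(h)$. The slope $w$ stays positive up to the node. Indeed, at an earlier
first zero of $w$ we would have $\eta<-1$ and $E<0$, after which $\eta=-1$
could not be reached. Since $w(l)<0$, there is a first zero $z_1\in(z_c,l)$ of
$w$. There $0<\eta<1$, and the energy $E_1$ is negative.

Equation~(\ref{eta}) can be written as $d(r^3w)/dz=-r^3\eta(1-\eta^2)$. Hence
$\eta$ decreases on $[z_1,l]$, and $1-\eta^2\ge2|E_1|^{1/2}$ there. Integrating
over this interval and using the boundary condition gives
\begin{equation}
l-z_1=O\big(h|E_1|^{-1/2}\big). \label{tail}
\end{equation}
Let $z_*$ be the first point where $\eta\ge-1$, and let $E_*$ be the energy
there. The same equation shows that $r^3w$ decreases on $[0,z_*]$. Thus
$w(z_*)=O(h)$ and $E_*\le O(h^2)$. If $E_*<0$, then $z_*=0$.

On $[z_*,z_1]$ the slope $w$ is bounded, so $E_*-E_1=O(h)$. If $E_1$ stayed
away from zero along a subsequence, we would have $z_*=0$, and
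Eqs.~(\ref{arc}) and (\ref{tail}) would bound $l$. Therefore $E_1,E_*\to0$ and
Eq.~(\ref{loss}) applies. It shows that $|E_1|$ is at least of order $h$.
Equations~(\ref{tau}), (\ref{arc}) and (\ref{tail}) now give
$|E_1|=16e^{-2\sqrt2(l-z_c)}[1+o(1)]$.

On the hot side there are two cases. If $E_*\le-h^{3/2}$, then $z_*=0$. The
frictionless orbit through $(\eta(0),w(0))$ is within time
$O(h|E_*|^{-1/2})=o(1)$ of its turning point, so $z_c=\tau(E_*)+o(1)$. If
instead $|E_*|\le h^{3/2}$, then $1-|\eta(z_*)|=O(h^{3/4})$, and
Eq.~(\ref{arc}) gives $z_c\ge\tau(h^{3/2})-O(1)$. Both $E_*$ and
$e^{-2\sqrt2z_c}$ are then $o(h)$. In either case we recover
Eq.~(\ref{balance}), now with $d=l-z_c$ and $\bar\epsilon=\epsilon(l)$.

\emph{Solution of the balance.} Put $Y=2\sqrt2\,(l/2-d)$ and
$\beta=\sqrt2\,\bar\epsilon\,e^{\sqrt2\,l}/16$. Equation~(\ref{balance}) reads
$Y-\ln(e^{-Y}+2\beta)=o(1)$. The left side has slope at least one in $Y$ and
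vanishes at $Y=\arsinh\beta$. Hence $Y=\arsinh\beta+o(1)$, which is the
theorem.

\section{A monotone profile with extra equilibria}
\label{app:example}

Let $S$ be smooth and nondecreasing, with $S=0$ for $x\le-1$ and $S=1$ for
$x\ge1$. Take $\rho=1+\delta S$ with $\delta>0$. Along a solution of
Eq.~(\ref{ode}), the quantity
$\mathcal E=\frac12\phi'^2-\frac14(\rho-\phi^2)^2$ obeys
$\mathcal E'=-\frac12\rho'(\rho-\phi^2)$.

Consider first the solution equal to $U(x-c)$ for $x\le-1$. For fixed $c$ and
$\delta\to0$ it tends to $U(x-c)$ on compact sets. For $x\ge1$, therefore,
\begin{equation}
\mathcal E=-\tfrac12\delta\,[J(c)+o(1)],\qquad
J(c)=\int S'(x)\sech^2\!\Big(\frac{x-c}{\sqrt2}\Big)dx .
\end{equation}
In that region the solution is periodic, with quarter period
$\tau(\mathcal E)+o(1)$. By Eq.~(\ref{tau}), the first extremum after the
second node lies at
\begin{equation}
X(c)=c+3\tau(\mathcal E)+o(1)
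=\frac{3}{2\sqrt2}\ln\frac{32}{\delta}+c-\frac{3}{2\sqrt2}\ln J(c)+o(1).
\end{equation}
Since $\ln J(c)=-\sqrt2\,|c|+O(1)$, the part that depends on $c$ is
$c+\frac32|c|+O(1)$. It tends to $+\infty$ in both directions. We can therefore
fix $c_1<c_2<c_3$, then a small $\delta$, and then $X_*$, so that
\begin{equation}
X(c_2)<X_*<\min\{X(c_1),X(c_3)\}. \label{nonmono}
\end{equation}

Now place the hot wall at $x=-D$ and start from $\phi=-p$, $\phi'=0$, with
$0<p<1$. Then $\mathcal E<0$ and $\phi^2<\rho$ for all later $x$. The solution
oscillates and its extrema are nondegenerate, so the first extremum after the
second node depends continuously on $p$.

Choose $p_1<p_2<p_3$ so that the corresponding solutions with $\rho\equiv1$
have their first nodes at $c_1,c_2,c_3$. This is possible for large $D$,
because the isothermal quarter period increases to infinity with the amplitude.
As $D\to\infty$, the Cauchy data at $x=-1$ converge to those of $U(x-c_i)$, so
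the inequalities (\ref{nonmono}) persist. By the intermediate value theorem,
one $p$ in $(p_1,p_2)$ and another in $(p_2,p_3)$ give two-node Type~I
equilibria on the same interval $[-D,X_*]$.

\end{document}
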